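# Linear Interference Alignment over Wideband Channels with Dependent Subchannels: Order-Optimal Precoding

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the degrees of freedom (DoF) that linear precoding achieves on a $K$-user single-antenna interference channel whose subchannel gains are dependent, as in OFDM with finite delay spread. The number of streams is unrestricted. For every stationary fading model, we determine the gap to $K/2$ within a factor depending only on $K$. The gap is the reciprocal of the largest order at which the Cadambe–Jafar construction is decodable, and a precoder built from several copies of that construction attains it. We then give an explicit necessary and sufficient condition for approaching $K/2$, in terms of the sumsets of the delay–Doppler support. In particular, the least number of paths per link that allows the gap to vanish is exactly $(K-1)(K-2)$. With $L$ consecutive taps, $n$ subcarriers and $K\ge4$, the gap has exact order $\max\{n^{-1/N},L^{-1/(N-1)}\}$, where $N=K^2-3K+1$. Thus a finite delay spread keeps linear alignment away from $K/2$, however many subcarriers are used. We also find the exact order in the presence of Doppler spread.

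## 1 Introduction and Motivation

We consider the design of linear precoders for $K\ge3$ single-antenna links that share $n$ time or frequency subchannels. Source $j$ maps a vector $\mathbf s_j$ of $D_j$ symbols to the block $\mathbf x_j=\mathbf F_j\mathbf s_j$, and destination $i$ observes

$$
\mathbf y_i=\mathbf H_{ii}\mathbf x_i+\sum_{j\ne i}\mathbf H_{ij}\mathbf x_j+\mathbf w_i, \tag{1}
$$

where $\mathbf w_i$ is noise. The channel matrices have a common eigenbasis, in which $\mathbf H_{ij}=\operatorname{diag}(h_{ij})$. The precoders $\mathbf F_j$ are arbitrary. Each vector $h_{ij}$ is a random combination of $L$ fixed vectors, where $L$ may be much smaller than $n$.

This model covers:

i) OFDM over multipath links, where $L$ is the number of taps;

ii) time-varying OFDM with negligible intercarrier interference, where $L$ counts delay–Doppler bins;

iii) block fading, where $L$ is the number of coherence blocks.

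With unlimited independent fading, linear interference alignment approaches $K/2$ DoF [1], which is the largest possible value [2]. In i) and ii), however, adding subchannels creates no new independent coefficients. This raises three questions.

1. Can a different linear scheme do substantially better than that of [1] when the gains are dependent?
2. For which fading models can $K/2$ be approached?
3. How does the loss depend on the delay spread, the Doppler spread and the number of paths?

Earlier work falls into two classes, according to whether the subchannels are *independent* or *dependent*. Throughout, we write

$$
N\triangleq (K-1)(K-2)-1 .
$$

For $L$ independent subchannels, Bresler and Tse [4] solved the case $K=3$. For $K\ge4$, Li and Özgür [5] proved that the gap to $K/2$ is at least of order $L^{-1/2}$, whereas the scheme of [1] gives order $L^{-1/N}$.

For dependent subchannels, Sun and Luo [3] introduced the diversity-order model used here and posed the problem of characterizing its linear DoF. Their bounds allow only one stream per user. For $L$-tap links, Thukral and Bölcskei [6] state that the scheme of [1] is decodable at order $d$ once $L$ exceeds a quantity of order $d^{N-1}$; see also [7] for line-of-sight links. To our knowledge, no multi-stream bound below $K/2$ was known for $L$-tap links with an unrestricted number of subcarriers.

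Our contributions are the following. First, we answer question 1 in the negative for every stationary model: we identify one integer that determines the gap within a factor depending only on $K$. Second, we answer question 2 by an explicit growth condition, which yields the exact number of paths required. Third, we answer question 3 with matching upper and lower bounds. These results solve the problem of [3], in order of magnitude, for stationary single-antenna channels. They concern complex-linear schemes only; nonlinear schemes obey different limits [8].

Section 2 states the model. Section 3 gives the order-optimal precoder, and Section 4 gives the conditions for approaching $K/2$. Section 5 treats delay and Doppler spread, and Section 6 concludes. The proofs are in the appendices.

## 2 System Model and Problem Formulation

### 2.1 System model

We make the following assumptions on (1).

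**A.1** All vectors $h_{ij}$ lie in a fixed subspace $E\subseteq\mathbb C^n$ of dimension $L\ge1$, called the *diversity order*. Their $K^2L$ coefficients in a basis of $E$ have a joint density.

**A.2** The model is *stationary*: $E$ is invariant under a group $\mathcal G$ of coordinate permutations that acts transitively on the $n$ subchannels.

**A.3** All gains are known to all nodes. Transmitters and receivers are complex-linear.

Assumption A.2 says that no subchannel plays a special role. In the main example, the subchannels form a finite abelian group that acts on itself by translation, and $E$ is spanned by a set $\Omega$ of characters. We call $\Omega$ the *scattering support*. For OFDM the group is $\mathbb Z_n$, and $\Omega$ is the set of tap delays. For a time–frequency grid, $\Omega$ is the set of occupied delay–Doppler bins.

Products and quotients of vectors are taken entrywise. A vector is *invertible* if it has no zero entry. By A.1 and A.2, every $h_{ij}$ is almost surely invertible. For subspaces $U$ and $V$, we let $UV$ be the span of all products $uv$, and we define $E^k$ accordingly. For a scattering support,

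$$
\dim E^k=|k\Omega|,\qquad k\Omega\triangleq\Omega+\cdots+\Omega\quad(k\text{ terms}). \tag{2}
$$

The notation $a\asymp b$ means that $a/b$ lies between two positive constants depending only on $K$.

### 2.2 Problem formulation

Let $V_j$ be the column space of $\mathbf F_j$, with $\dim V_j=D_j$. The interference at destination $i$ occupies $I_i=\sum_{j\ne i}h_{ij}V_j$.

**Definition 1.** The scheme $(V_1,\dots,V_K)$ is *decodable* if $h_{ii}V_i\cap I_i=\{0\}$ for all $i$. The *gap* of the channel is

$$
\Delta\triangleq\frac K2-\max\ \frac1n\sum_{j=1}^K D_j, \tag{3}
$$

where the maximum is over decodable schemes.

Decodability implies $D_i+D_j\le n$ for $i\neq j$, so $\Delta\ge0$. Our problem is to determine $\Delta$ from $E$.

Precoding across several repetitions of the same block is included. Repeating every coordinate equally often gives another stationary model, and it does not change the quantities $\omega$ and $\mu$ defined below.

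## 3 Order Optimality of the Cadambe–Jafar Structure

We first normalize the gains. Let

$$
a_1=1,\qquad a_i=\frac{h_{13}h_{21}}{h_{23}h_{i1}}\ \ (i\ge2),\qquad
b_1=\frac{h_{23}}{h_{13}h_{21}},\qquad b_j=\frac1{h_{1j}}\ \ (j\ge2),
$$

and put $g_{ij}=a_ih_{ij}b_j$. Replacing $V_j$ by $b_j^{-1}V_j$ shows that the channels $(h_{ij})$ and $(g_{ij})$ have the same gap. We have $g_{1j}=g_{i1}=g_{23}=1$ for $i,j\ge2$, and

$$
g_{11}=\frac{h_{11}h_{23}}{h_{13}h_{21}},\qquad
g_{ij}=\frac{h_{ij}h_{13}h_{21}}{h_{23}h_{i1}h_{1j}}\quad(i,j\ge2). \tag{4}
$$

Denote the $N$ remaining cross gains by $t_1,\dots,t_N$, with $t_1=g_{32}$. Denote the direct gains by $r_i=g_{ii}$. We write $t^\alpha=t_1^{\alpha_1}\cdots t_N^{\alpha_N}$.

**Definition 2.** The *alignment order* $\omega$ of $E$ is the largest integer $d\ge0$ such that, for every $i$, the $2d^N$ vectors

$$
t^\alpha,\quad r_it^\alpha,\qquad \alpha\in\{0,\dots,d-1\}^N, \tag{5}
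$$

are almost surely linearly independent.

The minors of (5) are rational functions of the channel coefficients. Hence, for each $d$, independence holds either almost surely or never. In particular, $\omega$ can be computed by rank tests on one random realization, and $2\omega^N\le n$.

**Theorem 1.** *Under A.1–A.3, almost surely,*

$$
\frac{1}{16KN(\omega+1)}\ \le\ \Delta\ \le\ \frac{K(N+4)}{2(\omega+1)} . \tag{6}
$$

**Proof.** See Appendix A. ∎

**Remark 1 – Structure of the precoder.** The upper bound in (6) is attained with

$$
V_j=b_j\operatorname{span}\{v_st^\alpha:\ 1\le s\le m,\ 0\le\alpha_e\le d_e-2\}, \tag{7}
$$

where $v_1,\dots,v_m$ are generic vectors, $m=\lceil n/(2\omega^N)\rceil$, and each $d_e$ is of order $\omega$. For $m=1$ this is the construction of [1]. Several vectors $v_s$ are needed because dependent gains may make (5) fail long before it fills the signal space.

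**Remark 2 – Why other schemes cannot do better.** A scheme with small gap contains a subspace that is nearly invariant under all $t_e$, as observed in [5]. At order $\omega+1$, the family (5) satisfies a linear relation. This relation may involve only the cross gains, and it then seems unrelated to decoding.

However, the relation holds for all channel coefficients, so it can be differentiated with respect to one cross link. The derivative expresses a direct gain as a rational function of $t$ of degree $O(\omega)$. Stationarity lets us choose a denominator that vanishes on no subchannel. Since the channel matrices commute, a Plünnecke inequality then limits how well the desired signal can be separated from the interference.

The differentiation step adapts Kronecker's classical device in elimination theory (see [11]). The form of Plünnecke's argument that we use is due to Petridis [9], and Lecouvey [10] carried it over to subspaces. Sumset inequalities have been used for other converses in [13], [14].

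**Remark 3 – Unused subchannels.** The lower bound in (6) remains valid if only a subset of the subchannels is used and (3) is normalized by the size of that subset. Indeed, its proof uses stationarity only through Lemma 2, whose conclusion survives the deletion of coordinates.

## 4 Conditions for Approaching $K/2$ Degrees of Freedom

We now bound $\omega$ by a quantity that does not involve the channel realization. Define the *growth index*

$$
\mu\triangleq\max_{k\ge1}\frac{\dim E^k}{k^{N-1}} . \tag{8}
$$

**Theorem 2.** *Under A.1 and A.2,*

$$
\frac{\mu^{1/N}}{4N}-1\ \le\ \omega\ \le\ (3N)^{N-1}\mu . \tag{9}
$$

*Moreover, if $\omega\ge1$, then*

$$
\omega^N\le\dim E^{3N\omega}. \tag{10}
$$

**Proof.** See Appendix B. ∎

Since $\mu\ge1$, Theorems 1 and 2 give the following criterion.

**Corollary 1.** *There are constants $c_K,C_K>0$ such that, almost surely,*

$$
c_K\,\mu^{-1}\le\Delta\le C_K\,\mu^{-1/N}.
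$$

*Thus, along any sequence of stationary models with $K$ fixed, the linear DoF tend to $K/2$ if and only if $\mu\to\infty$. For scattering supports, the condition is*

$$
\max_{k\ge1}\frac{|k\Omega|}{k^{K(K-3)}}\longrightarrow\infty .
$$

The diversity order need not grow for this condition to hold.

**Corollary 2.** *If $L<(K-1)(K-2)$, then $\Delta$ is almost surely bounded below by a positive constant depending only on $K$, for every stationary model and every $n$.*

*Conversely, let $M\ge2$ and $n=M^N$. The OFDM model with the $(K-1)(K-2)$ delays*

$$
\Omega=\{0,1,M,\dots,M^{N-1}\}
$$

*has $\Delta\le C_K/M$ almost surely.*

**Proof.** See Appendix B. ∎

**Remark 4 – Comparison with previous results.** The bounds of [4], [5] assume that the gains of different coherence blocks have a joint density. They do not apply to an $L$-tap channel with $n>L$. The bounds of [3] apply to dependent gains, but only when $D_j=1$. Theorem 1 has neither restriction.

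Corollary 2 also shows that the number of independent coefficients does not determine the performance. For four users, five paths per link always leave a fixed loss, whereas six suitably placed paths make the loss arbitrarily small.

## 5 Physical Interpretation: Delay and Doppler Spread

Corollary 1 determines $\Delta$ only up to a power. For the standard propagation models, we can evaluate $\omega$ within a constant factor.

**Time-invariant links.** Let each link have $L$ consecutive taps, so that $\Omega=\{0,\dots,L-1\}\subseteq\mathbb Z_n$.

**Proposition 1.** *Let $2\le L\le n$. Almost surely, $\Delta\asymp1/n$ for $K=3$, and*

$$
\Delta\asymp\max\left\{n^{-1/N},\ L^{-1/(N-1)}\right\}\qquad\text{for }K\ge4. \tag{11}
$$

**Proof.** See Appendix C. ∎

Three users can therefore approach $3/2$ DoF with only two taps. With four or more users, increasing $n$ beyond $L^{N/(N-1)}$ improves the gap by at most a constant factor. The new part of (11) is the lower bound on $\Delta$. It shows that the number of taps stated as sufficient in [6] is necessary, in order of magnitude, for every linear scheme.

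The choice $n=L$ gives independent subchannels. In that case, Proposition 1 yields $\Delta\asymp L^{-1/N}$ for any coherence time, which also closes the gap between the exponents in [5].

**Time-varying links.** Consider a grid of $n_1$ subcarriers and $n_2$ OFDM symbols, with $L_1$ delay bins and $L_2$ Doppler bins. Thus

$$
\Omega=\{0,\dots,L_1-1\}\times\{0,\dots,L_2-1\}\subseteq\mathbb Z_{n_1}\times\mathbb Z_{n_2}.
$$

**Proposition 2.** *Let $K\ge4$ and $L_1,L_2\ge2$. Suppose that $n_j\ge NL_j(L_1L_2)^{1/(N-2)}$ for $j=1,2$. Then, almost surely,*

$$
\Delta\asymp(L_1L_2)^{-1/(N-2)}. \tag{12}
$$

*The lower bound holds for every grid size.*

**Proof.** See Appendix C. ∎

For example, take four users and diversity order $L$. The gap has order $L^{-1/5}$ under block fading, $L^{-1/4}$ under delay spread, and $L^{-1/3}$ under joint delay and Doppler spread, provided that enough subchannels are available.

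## 6 Conclusions

We determined the linear DoF gap of every stationary single-antenna interference channel within a factor depending only on the number of users. A Cadambe–Jafar precoder with several generating vectors is order optimal, whatever the dependence among the subchannels. The gap vanishes exactly when the growth index diverges. This requires at least $(K-1)(K-2)$ paths, and for $K\ge4$ it is impossible with a bounded delay–Doppler support.

We did not determine the leading constants. Multiple antennas, improper signaling and general nonstationary models are outside the scope of the results.

## Appendix A: Proof of Theorem 1

### A.1 Generic gains and stationarity

Let $f_1,f_2,\dots$ be finitely many *generic elements* of $E$, meaning that their coefficients in a fixed basis are independent indeterminates. Let $\mathbb F$ be the field of rational functions in these indeterminates. Then $f_a\in\mathbb F^n$. We write $E_{\mathbb F}$ for the $\mathbb F$-span of $E$.

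When the $f_a$ are the gains $h_{ij}$, almost sure independence of (5) is the same as independence over $\mathbb F$. Inspecting minors gives the following *specialization principle*: if (5) is independent for one choice of invertible gains in $E$, possibly over an extension field, then it is independent for generic gains.

For $\gamma\in\mathcal G$, the substitution $f_a\mapsto f_a\circ\gamma$ is an invertible linear change of the indeterminates, by A.2. It defines an automorphism $\sigma_\gamma$ of $\mathbb F$ satisfying

$$
\sigma_\gamma\big(f_a(\nu)\big)=f_a(\gamma\nu)
$$

for every subchannel $\nu$. Define $\Pi_\gamma:\mathbb F^n\to\mathbb F^n$ by

$$
(\Pi_\gamma u)(\nu)=\sigma_\gamma\big(u(\gamma^{-1}\nu)\big).
$$

This map is a $\sigma_\gamma$-semilinear ring automorphism. It fixes each $f_a$ and maps $E_{\mathbb F}$ onto itself.

**Lemma 1.** *A nonzero subspace $\mathcal C\subseteq\mathbb F^n$ that is preserved by all $\Pi_\gamma$ contains an invertible vector.*

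**Proof.** The map $\Pi_\gamma$ moves the support of a vector by $\gamma$. By transitivity, no coordinate vanishes identically on $\mathcal C$. A vector space over an infinite field is not a finite union of proper subspaces. ∎

### A.2 Lower bound on the gap

Let $\mathcal P_k$ be the span of the monomials $t^\alpha$ of total degree at most $k$. Thus $\mathcal P_k=\mathcal P_1^k$.

**Lemma 2.** *Almost surely, there are an index $i$ and an invertible $u\in\mathbb C^n$ such that $u$ and $r_iu$ both belong to $\mathcal P_{2N\omega}$.*

**Proof.** Work over $\mathbb F$, with generic gains. We first find an index $i$ and a nonzero vector $u$ with the stated memberships.

The family (5) is dependent at $d=\omega+1$ for some $i$. Hence there are polynomials $A,B\in\mathbb F[y_1,\dots,y_N]$, not both zero and of total degree at most $N\omega$, such that

$$
A(t)=r_iB(t).
$$

If $B(t)\ne0$, take $u=B(t)$.

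Otherwise $A(t)=B(t)=0$. Choose a nonzero polynomial $P$ of least total degree with $P(t)=0$. Then $1\le\deg P\le N\omega$. Some partial derivative $\partial_eP$ is a nonzero polynomial, and minimality gives $(\partial_eP)(t)\ne0$.

Let $(p,q)$ be the link for which $t_e=g_{pq}$. By (4), we have $t_e=c\,h_{pq}$, where $c$ is invertible and does not involve $h_{pq}$. No other $t_{e'}$ involves $h_{pq}$.

For $f\in E$, let $\mathsf D_f$ be the derivation of $\mathbb F$ given by differentiating along $h_{pq}\mapsto h_{pq}+\varepsilon f$. Applying it to every coordinate of $P(t)=0$ gives

$$
(\partial_eP)(t)\,c\,f=-(\mathsf D_fP)(t), \tag{13}
$$

where $\mathsf D_f$ acts on the coefficients of $P$. The right side belongs to $\mathcal P_{N\omega}$. Therefore the nonzero vector $v=(\partial_eP)(t)\,c$ satisfies

$$
vE_{\mathbb F}\subseteq\mathcal P_{N\omega}.
$$

Set $u=(vh_{13})(vh_{21})$, which is nonzero. By (4), $r_1u=(vh_{11})(vh_{23})$. Both vectors lie in $\mathcal P_{2N\omega}$, so we may take $i=1$.

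In either case, the space

$$
\mathcal C=\{u\in\mathcal P_{2N\omega}:\ r_iu\in\mathcal P_{2N\omega}\}
$$

is nonzero. Every $\Pi_\gamma$ fixes $t_1,\dots,t_N$ and $r_i$, and so preserves $\mathcal C$. By Lemma 1, $\mathcal C$ contains an invertible vector. The resulting identities involve finitely many rational functions. They can be evaluated at almost every realization, with all entries of $u$ remaining nonzero. ∎

The next lemma is a subspace form of Petridis's argument [9], [10]. We include its proof.

**Lemma 3.** *Let $V\subseteq\mathbb C^n$ be a nonzero subspace with $\dim(\mathcal P_1V)\le\rho\dim V$. Then there is a nonzero subspace $V'\subseteq V$ such that*

$$
\dim(\mathcal P_kV')\le\rho^k\dim V'\qquad\text{for all }k\ge0 .
$$

**Proof.** Choose a nonzero $V'\subseteq V$ that minimizes $\dim(\mathcal P_1V')/\dim V'$. Call the minimum $\rho'$, so that $\rho'\le\rho$.

For invertible vectors $c_1,c_2,\dots$, put $S_\ell=c_1V'+\cdots+c_\ell V'$, with $S_0=\{0\}$. We claim that

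$$
\dim(\mathcal P_1S_\ell)\le\rho'\dim S_\ell. \tag{14}
$$

This is clear for $\ell=0$. For the induction step, let $Y=\{v\in V':c_\ell v\in S_{\ell-1}\}$. Then

$$
\dim S_\ell=\dim S_{\ell-1}+\dim V'-\dim Y.
$$

By commutativity, $c_\ell\mathcal P_1Y$ lies in both $\mathcal P_1S_{\ell-1}$ and $c_\ell\mathcal P_1V'$. By minimality, $\dim(\mathcal P_1Y)\ge\rho'\dim Y$. Hence

$$
\begin{aligned}
\dim(\mathcal P_1S_\ell)
&\le\dim(\mathcal P_1S_{\ell-1})+\dim(\mathcal P_1V')-\dim(\mathcal P_1Y)\\
&\le\rho'\big(\dim S_{\ell-1}+\dim V'-\dim Y\big),
\end{aligned}
$$

which proves (14). Taking the $c_\ell$ to be the monomials of degree at most $k$ gives $\dim(\mathcal P_{k+1}V')\le\rho\dim(\mathcal P_kV')$. The lemma follows by induction on $k$. ∎

Fix a realization for which Lemma 2 holds. Take any decodable scheme for the normalized channel $(g_{ij})$, and write

$$
\Delta'=\frac K2-\frac1n\sum_jD_j,\qquad V=\bigcap_jV_j,\qquad I=\sum_iI_i .
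$$

*Step 1: the spaces $V$ and $I$ are close.* The links $(1,j)$ and $(i,1)$ for $i,j\ge2$, together with $(2,3)$, form a spanning tree on the $K$ sources and $K$ destinations. On each tree link $(i,j)$ the gain is $1$, so $V_j\subseteq I_i$. By decodability, the codimension of this inclusion is at most

$$
s_{ij}\triangleq n-D_i-D_j .
$$

It follows that $V$ is the intersection, and $I$ is the sum, of all $2K$ spaces $V_j$ and $I_i$. Add these spaces one at a time along the tree. Each new space contains, or is contained in, a neighbor already added. Consequently, the dimension of the running sum minus that of the running intersection increases by at most $s_{ij}$.

All $s_{ij}$ with $i\ne j$ are nonnegative, and each unordered pair $\{i,j\}$ occurs at most twice in the tree. Therefore

$$
\dim I-\dim V\le2\sum_{i<j}s_{ij}=2(K-1)n\Delta'. \tag{15}
$$

*Step 2: the spaces $V$ and $I$ cannot be too close.* If $t_e=g_{pq}$, then $t_eV\subseteq t_eV_q\subseteq I_p$. Thus $\mathcal P_1V\subseteq I$. Also, $V\subseteq I_i$ and $r_iV\subseteq r_iV_i$, so $V\cap r_iV=\{0\}$ for every $i$.

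Suppose that $V\ne\{0\}$. Apply Lemma 3 with $\rho=\dim I/\dim V$, and put $k=2N\omega$. With $u$ and $i$ from Lemma 2,

$$
u\,(V'\oplus r_iV')\subseteq\mathcal P_kV' .
$$

The left side has dimension $2\dim V'$, because $u$ and $r_i$ are invertible. Hence $\rho^k\ge2$. In particular $k\ge1$, and

$$
1-\rho^{-1}\ge1-2^{-1/k}\ge\frac1{2k}.
$$

With $\theta=1/(4N(\omega+1))$, we obtain

$$
\dim I-\dim V\ge\theta\dim I. \tag{16}
$$

This also holds if $V=\{0\}$.

*Step 3: conclusion.* We have $\dim I\ge\max_jD_j\ge n(1/2-\Delta'/K)$. Combining (15) and (16) gives

$$
\Big(2K-2+\frac\theta K\Big)\Delta'\ge\frac\theta2 .
$$

Hence $\Delta'\ge\theta/(4K)$. This holds for every decodable scheme, which proves the lower bound in (6).

### A.3 Upper bound on the gap

We use Edmonds's base-packing theorem [12]: *a matroid on $n$ elements, with rank function $\operatorname{rk}$ and total rank $R$, has $m$ pairwise disjoint bases if and only if*

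$$
n-|S|\ge m\big(R-\operatorname{rk}S\big)\qquad\text{for every subset }S. \tag{17}
$$

If $\omega\le N+3$, the claimed bound follows from $\Delta\le K/2$. Assume therefore that $\omega>N+3$, and set

$$
m=\Big\lceil\frac n{2\omega^N}\Big\rceil,\qquad y=\frac{n}{2m\,\omega^{N-1}} .
$$

Since $n\ge2\omega^N$, we have $\omega/2\le y\le\omega$. Choose $d_1=\cdots=d_{N-1}=\omega$ and $d_N=\lfloor y\rfloor$. Then $R\triangleq2\prod_ed_e$ satisfies $mR\le n$.

Fix $i$. Let $\Phi_i$ be the $n\times R$ matrix over $\mathbb F$ whose columns are $t^\alpha$ and $r_it^\alpha$, for $0\le\alpha_e<d_e$. By Definition 2, it has rank $R$.

The automorphism $\sigma_\gamma$ takes row $\nu$ of $\Phi_i$ to row $\gamma\nu$. The row matroid of $\Phi_i$ is therefore invariant under $\mathcal G$. For a basis $B$ and any set $S$, transitivity gives

$$
\operatorname{rk}S\ge\frac1{|\mathcal G|}\sum_{\gamma\in\mathcal G}|\gamma B\cap S|=\frac{R|S|}{n}.
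$$

Thus $m(R-\operatorname{rk}S)\le mR(n-|S|)/n\le n-|S|$. By (17), there are disjoint bases $B_1,\dots,B_m$. They remain bases at almost every realization.

Fix such a realization, simultaneously for all $i$, and consider the $mR$ vectors

$$
v_st^\alpha,\quad v_sr_it^\alpha,\qquad 1\le s\le m,\quad 0\le\alpha_e<d_e. \tag{18}
$$

They are independent when $v_s$ is the indicator vector of $B_s$. Hence they are independent for generic $v_1,\dots,v_m$. One generic choice works for all $K$ values of $i$.

Now use the precoders (7). In the normalized channel, all interference lies in the span of the vectors $v_st^\alpha$ in (18). The desired signal at destination $i$ lies in the span of the vectors $v_sr_it^\alpha$. The scheme is therefore decodable. Since $d_N-1\ge y-2\ge y(1-4/\omega)$, each user sends

$$
m\prod_e(d_e-1)\ \ge\ \frac n2\Big(1-\frac1\omega\Big)^{N-1}\Big(1-\frac4\omega\Big)\ \ge\ \frac n2\Big(1-\frac{N+3}\omega\Big)
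$$

streams. Consequently,

$$
\Delta\le\frac{K(N+3)}{2\omega}\le\frac{K(N+4)}{2(\omega+1)} .
$$

This completes the proof of Theorem 1. ∎

## Appendix B: Proofs of Theorem 2 and Corollary 2

### B.1 Upper bound on the alignment order

Assume $\omega\ge1$, since otherwise there is nothing to prove. By (4), $t_e=p_e/q_e$, where $p_e$ and $q_e$ are products of three elements of $E$. Multiplication by the invertible vector $\prod_eq_e^{\omega}$ maps the $\omega^N$ independent vectors $t^\alpha$, $0\le\alpha_e<\omega$, into $E^{3N\omega}$. This proves (10).

By (8), $\omega^N\le\mu(3N\omega)^{N-1}$. This is the upper bound in (9).

### B.2 Lower bound on the alignment order

We first construct a convenient channel.

**Lemma 4.** *Let $f_0,\dots,f_N$ be invertible elements of $E$, possibly over an extension field, and put $x_e=f_e/f_0$. The gains can be chosen among the $f_a$ so that the following holds for all $i$ and all $d\ge1$. After multiplication by a common factor $1$ or $x_1$, the family (5) consists of $2d^N$ formally distinct monomials in $x_1,\dots,x_N$, each of degree at most $2N(d-1)+1$.*

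**Proof.** Set $h_{pq}=f_e$ when $t_e=g_{pq}$; in particular, $h_{32}=f_1$. Set also $h_{13}=h_{33}=f_1$. Let all remaining gains equal $f_0$. By (4),

$$
t_1=x_1^2,\qquad t_e=x_ex_1^{\epsilon_e}\ \ (e\ge2),\qquad r_1=x_1^{-1},\qquad r_i=x_1\ \ (i\ge2),
$$

with $\epsilon_e\in\{0,1\}$.

For a member of (5), the exponents of $x_2,\dots,x_N$ determine $\alpha_2,\dots,\alpha_N$. The parity of the remaining exponent of $x_1$ determines whether $r_i$ is present, and its value then determines $\alpha_1$. For $i=1$, multiply the family by $x_1$ to remove the negative power. Each $t_e$ has degree at most two, which gives the degree bound. ∎

Now let $f_0,\dots,f_N$ be generic elements of $E$, with field $\mathbb F$ as in Appendix A.1. At $d=\omega+1$, the family (5) is generically dependent for some $i$. By the specialization principle, it is dependent for the channel of Lemma 4.

Homogenizing this relation gives a nonzero homogeneous polynomial $P$ over $\mathbb F$ with $P(f_0,\dots,f_N)=0$. Choose such a polynomial of least degree $\delta$. Then

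$$
1\le\delta\le2N\omega+1\le2N(\omega+1). \tag{19}
$$

Let $F=\operatorname{span}_{\mathbb F}\{f_0,\dots,f_N\}$. By minimality, $(\partial_aP)(f)\ne0$ for some $a$. Differentiate $P(f)=0$ along $f_a\mapsto f_a+\varepsilon g$, with $g\in E$. As in (13), this gives $(\partial_aP)(f)\,g\in F^\delta$.

Thus the space $\{u\in\mathbb F^n:uE_{\mathbb F}\subseteq F^\delta\}$ is nonzero. It is preserved by every $\Pi_\gamma$, so it contains an invertible vector $u$, by Lemma 1. It follows that

$$
u^kE_{\mathbb F}^k\subseteq F^{\delta k}\qquad\text{for all }k\ge1.
$$

The space $F^{\delta k}$ is the image of the homogeneous polynomials of degree $\delta k$ under evaluation at $f$. The multiples of $P$ lie in the kernel. Therefore

$$
\begin{aligned}
\dim E^k
&\le\binom{\delta k+N}{N}-\binom{\delta k-\delta+N}{N}\\
&=\sum_{j=\delta k-\delta+1}^{\delta k}\binom{j+N-1}{N-1}\\
&\le\delta(\delta k+1)^{N-1}\ \le\ 2^{N-1}\delta^Nk^{N-1}.
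\end{aligned}
$$

Together with (19), this gives $\mu\le(4N(\omega+1))^N$, which is the lower bound in (9). ∎

### B.3 Proof of Corollary 2

If $L\le N$, then

$$
\dim E^k\le\binom{k+L-1}{L-1}\le(k+1)^{N-1}\le(2k)^{N-1}.
$$

Hence $\mu\le2^{N-1}$, and Corollary 1 gives the first claim.

For the second claim, let $z(\nu)=e^{-2\pi\sqrt{-1}\,\nu/n}$. Apply Lemma 4 with $f_0=1$ and $f_e=z^{M^{e-1}}$. Distinct monomials of degree at most $M-1$ in $x_1,\dots,x_N$ are distinct powers $z^\ell$ with $0\le\ell<M^N=n$. These vectors are linearly independent. The specialization principle gives

$$
\omega\ge\Big\lfloor\frac{M-1}{2N}\Big\rfloor,
$$

and Theorem 1 completes the proof. ∎

## Appendix C: Proofs of Propositions 1 and 2

By Theorem 1, it suffices to estimate $\omega+1$. We use the following consequence of (4). If the tree gains $h_{1j}$, $h_{i1}$ ($i,j\ge2$) and $h_{23}$ all equal $1$, then $g_{ij}=h_{ij}$ on every link. We may then assign arbitrary characters from $\Omega$ to $t_1,\dots,t_N$ and to the $r_i$. If the characters in (5) are distinct, they are independent, and the specialization principle gives $\omega\ge d$.

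### C.1 Proof of Proposition 1

Let $z$ be as in Appendix B.3.

For $K=3$, use the channel of Lemma 4 with $f_0=1$ and $f_1=z$. Then $t_1=z^2$ and $r_i=z^{\pm1}$. The family (5) consists of $2d$ consecutive powers of $z$, so it is independent whenever $2d\le n$. Hence $\omega=\lfloor n/2\rfloor$.

Now let $K\ge4$. We have $2\omega^N\le n$. Since $|k\Omega|\le kL$, (2) and (10) also give $\omega^{N-1}\le3NL$.

Conversely, suppose that $2d^N\le n$ and $2d^{N-1}\le L-1$. Choose

$$
t_e=z^{2d^{e-1}}\quad(1\le e\le N),\qquad r_i=z .
$$

These are admissible gains, and (5) consists of $z^0,z^1,\dots,z^{2d^N-1}$. Thus $\omega\ge d$. It follows that

$$
\omega+1\asymp\min\big\{n^{1/N},\,L^{1/(N-1)}\big\},
$$

which proves (11). ∎

### C.2 Proof of Proposition 2

For every grid size, $|k\Omega|\le k^2L_1L_2$. Hence (10) gives

$$
\omega^{N-2}\le9N^2L_1L_2 ,
$$

which proves the lower bound on $\Delta$.

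For the upper bound, assume by symmetry that $L_1\ge L_2$. Since $(L_1-1)(L_2-1)\ge L_1L_2/4$, it suffices to show that $\omega\ge d$ for every integer $d\ge2$ satisfying

$$
12\,d^{N-2}\le(L_1-1)(L_2-1). \tag{20}
$$

If no such $d$ exists, $L_1L_2$ is bounded in terms of $K$, and the claim is immediate. Note that (20) forces $L_1\ge3$.

Let $a\ge1$ be the largest integer with $2d^{a-1}\le L_1-1$. Let $p\ge1$ be the largest power of two with $2pd^{a-1}\le L_1-1$. Similarly, let $b\ge1$ be the largest integer with $d^{b-1}\le L_2-1$, and let $q\ge1$ be the largest power of three with $qd^{b-1}\le L_2-1$. By maximality,

$$
p<d,\qquad q<d,\qquad 4pd^{a-1}>L_1-1,\qquad 3qd^{b-1}>L_2-1 .
$$

With (20), this gives $pq>d^{N-a-b}$. Since $pq<d^2$, we obtain $a+b\ge N-1$.

Identify characters with points of $\Omega$, and assign $(1,0)$ to every $r_i$. The $a+b$ points

$$
(2pd^s,0)\quad(0\le s<a),\qquad (0,qd^s)\quad(0\le s<b) \tag{21}
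$$

belong to $\Omega$. There are two cases.

*Case $a+b\ge N$.* Assign any $N$ of the points (21) to $t_1,\dots,t_N$. The members of (5) have distinct exponents in $\mathbb Z^2$, by parity and uniqueness of base-$d$ expansions.

*Case $a+b=N-1$.* Here $pq>d$. Use all the points (21), together with $(2,1)\in\Omega$. A member of (5) has exponent

$$
\Big(\epsilon+2x+2p\sum_{s<a}\xi_sd^s,\ \ x+q\sum_{s<b}\eta_sd^s\Big),
$$

where $\epsilon\in\{0,1\}$ and $0\le x,\xi_s,\eta_s<d$. The first coordinate determines $\epsilon$ and $x\bmod p$. The second determines $x\bmod q$. Since $p$ and $q$ are coprime and $pq>d$, these residues determine $x$. The digits $\xi_s$ and $\eta_s$ are then determined as well.

In both cases, the $j$-th coordinate of every exponent lies in $[0,NdL_j)$. By (20) and the assumption on the grid, $NdL_j\le n_j$. The exponents therefore remain distinct in $\mathbb Z_{n_1}\times\mathbb Z_{n_2}$. Hence $\omega\ge d$, which proves (12). ∎
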